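# Quantized Fraction of Real Eigenvalues in Directed Disordered Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-reversal invariant disordered ring with $N$ channels and an imaginary vector potential $h$ is solved exactly in the limit of infinite length. A finite fraction of the eigenvalues stays real above the Hatano–Nelson threshold $h_c$. This fraction is constant between consecutive multiples of $h_c$, and for thick wires it takes the values $1,\frac13,\frac15,\dots$ The full density of complex eigenvalues is also obtained for every $N$. It consists of sharp lines on a smooth background.

---

A real Hamiltonian that is not symmetric may keep part of its spectrum on the real axis. The size of this part matters in the model of Hatano and Nelson [1], where an imaginary vector potential $ih$ competes with disorder and real eigenvalues signal pinned flux lines.

Efetov [2] found that in a zero-dimensional (0D) sample the fraction of real eigenvalues is

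$$f=\int_0^1e^{-a^2t^2}dt,\qquad a^2=2\pi D_0h^2/\Delta, \tag{1}$$

with $D_0$ the diffusion coefficient and $\Delta$ the level spacing. He also computed the density of complex eigenvalues, and left the one-dimensional problem open. For the corresponding random matrices, all correlation functions [3] and rigorous asymptotics for the number of real eigenvalues [4] are now known. Equation (1) vanishes as the volume grows, but it does not apply to samples longer than the localization length.

Less is known about long samples. In a single channel, the levels near a given energy all leave the real axis at one threshold [5]. With several channels the spectrum is governed by the Lyapunov exponents at complex energy [6], for which Ref. [7] gave a sum rule and limiting forms. Kolesnikov and Efetov [8] studied thick wires without time-reversal symmetry, asymptotically at large $h$ and numerically at intermediate $h$. Recent exact solutions for multichannel white noise concern the Hermitian problem [9,10], with individual exponents found in the unitary class [10].

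Consider a ring of length $L$ with the Hamiltonian

$$H=-J(\partial_x-h)+U(x),\qquad J=\begin{pmatrix}0&1_N\\-1_N&0\end{pmatrix},\qquad h>0. \tag{2}$$

Here $U$ is a real symmetric Gaussian white noise, taken in the Stratonovich sense, with

$$\langle U_{ab}(x)U_{cd}(x')\rangle=(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,\delta(x-x').$$

The operator $H$ is real. It describes $N$ modes moving in each direction with unit velocity, and its density of states per unit length is $\nu=N/\pi$. At $h=0$ it is the standard isotropic wire [11]. In these units $h_c=1$ and $D_0=1/(2N+2)$.

The main result of this Letter is the counterpart of Eq. (1) for the infinite wire. *Let $k<h<k+1$ with an integer $0\le k<N$. As $L\to\infty$, the mean number of exactly real eigenvalues in a fixed interval $I$ is $\nu L|I|f_k+o(L)$, where*

$$f_k=\frac1{(2k+1)N}\,\frac{(N-k)(N-k+2)\cdots(N+k)}{(N-k+1)(N-k+3)\cdots(N+k-1)}\;\xrightarrow[N\to\infty]{}\;\frac1{2k+1}. \tag{3}$$

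*For $h>N$ the fraction is zero.*

The proof first reduces the density to Lyapunov exponents and then computes them. This gives the whole density, Eqs. (15) and (16), including the weight of the real axis. The last step shows that this weight belongs to exactly real eigenvalues.

The transfer matrix at energy $z=\epsilon+iy$ obeys $\partial_xT=J(z-U)T$ and is symplectic. The eigenvalues of $H$ are therefore the zeros of $X(0,z)$, where

$$X(\theta,z)=e^{-NhL}\det\left(e^{\theta J}T-e^{hL}\right)=\sum_{l=0}^{2N}(-1)^le^{(N-l)hL}\,{\rm tr}\,\Lambda^l(e^{\theta J}T) \tag{4}$$

and $\Lambda^l$ is the exterior power. The law of $U$ is rotation invariant, so a real shift $z\to z+\epsilon$ is statistically equivalent to $\theta\to\theta+\epsilon L$. The mean density of eigenvalues per unit length thus has period $2\pi/L$ in $\epsilon$. Its average over a period is

$$P_L(y)=\frac{\Phi_L''(y)}{2\pi},\qquad \Phi_L(y)=\frac1L\langle\ln|X(\theta,iy)|\rangle, \tag{5}$$

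where the brackets include a uniform average over $\theta$. The function $\Phi_L$ is even and convex, and the density of exactly real eigenvalues is $\Phi_L'(0^+)/\pi$.

Let $0\le\gamma_1(y)\le\dots\le\gamma_N(y)$ be the nonnegative Lyapunov exponents of $T$, and put $\Gamma_k=\sum_{n>k}\gamma_n$. Each $\Gamma_k$ is subharmonic in $z$ and independent of $\epsilon$, hence convex and continuous in $y$. The first step is the relation

$$\lim_{L\to\infty}\Phi_L=\Phi\equiv\max_{0\le k\le N}(\Gamma_k+kh)=\sum_{n=1}^N\max(\gamma_n,h). \tag{6}$$

Formulas of this type are known [6], but a proof for this model is short. The upper bound follows from Eq. (4), so only cancellations have to be excluded.

Let $K\simeq U(N)$ be the group of rotations commuting with $J$. The part of $U$ that commutes with $J$ generates a Brownian motion $u$ on $K$, and $T=u\tilde T$ with $\tilde T$ independent of $u$. For $L\ge1$ the density of $u$ is uniformly bounded. Mahler's inequality for trigonometric polynomials, applied in Euler angles, then gives

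$$\langle\ln|F(u)|\rangle_u\ge\ln\max_K|F|-C \tag{7}$$

for all polynomials $F$ of bounded degree. Apply this to Eq. (4), regarded as a function of $u$.

For $y\ge0$ the form $\psi^\dagger iJ\psi$ does not decrease along solutions, so the scattering matrix is a contraction. Let $T_{++}$ be the block of $T$ on the eigenspace $iJ=1$. In the block Gauss decomposition of $T$, the off-diagonal blocks, the Schur complement and $T_{++}^{-1}$ are blocks of that contraction, up to signs. The singular values of $T_{++}$ are therefore at least 1, and within a factor 4 of the $N$ largest singular values of $T$.

Let $l_*\le N$ be the largest $l$ that maximizes the growth rate of $e^{(N-l)hL}\|\Lambda^lT\|$. The part of $F$ of degree $l_*$ in the overall phase of $u$ consists of the term with ${\rm tr}\,\Lambda^{l_*}T_{++}$ and of exponentially smaller terms with $l>l_*$. Hence $\max|F|\ge e^{L\Phi-o(L)}$ in probability. The part of degree $N$ has modulus $|\det T_{++}|$, so $\max|F|\ge1$ always. This proves Eq. (6). By convexity, $P_L$ converges weakly to $P=\Phi''/2\pi$.

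To compute $\Gamma_k$, fix $y>0$, put $m=N-k\ge1$, and follow an $m$-dimensional plane of solutions. Let $j$ be the $2m\times2m$ analogue of $J$, and let $\Psi=(\Psi_1,\Psi_2)$ be a real $2N\times2m$ matrix with $\Psi^TJ\Psi=j$. The columns of $V=\Psi_2+i\Psi_1$ span a plane that is isotropic, $V^TJV=0$, and on which $iJ$ is positive. Both properties are preserved by $T$. The plane therefore moves, without explosion, according to

$$\partial_x\Psi=-JU\Psi+y\dot\Psi,\qquad\dot\Psi\equiv-J\Psi j-\Psi G_+, \tag{8}$$

where $G=\Psi^T\Psi$ and $G_\pm=(G\mp jGj)/2$. The last term only changes the basis of the plane. It maintains the constraint and reduces $\ln|\Lambda^mV|$ at the rate $\frac y2{\rm tr}\,G$.

The stationary law $\pi_y$ of Eq. (8) becomes simple after adding an auxiliary variable. Let $B$ be a positive symmetric $2m\times2m$ matrix with $BjB=j$, and put $A=1+B$. Then $\pi_y$ is the $\Psi$-marginal of

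$$Z^{-1}W\,d\Psi\,dB,\qquad W=(\det A)^ke^{-yE},\qquad E=\tfrac12{\rm tr}\,GA. \tag{9}$$

Here $d\Psi$ includes $\delta(\Psi^TJ\Psi-j)$, and $dB$ is invariant under $B\to gBg^T$ for symplectic $g$. Stationary laws of other models have been represented as marginals in Refs. [10,12], and Ref. [10] also obtains exponents by differentiating the normalization.

To verify Eq. (9), extend the drift to $B$ by

$$\dot B=\{G_+,A\}-AGA=-jGj-BGB-\{G_-,B\}.$$

Substitution gives $\dot BjB+Bj\dot B=0$, so this field is tangent to the manifold of $B$. Since $\dot G=2-\{G,G_+\}$,

$$\dot E={\rm tr}A-\tfrac12{\rm tr}(GA)^2,\qquad {\rm tr}\,A^{-1}\dot A=2\,{\rm tr}\,G-2E. \tag{10}$$

The two divergences are

$${\rm div}\,\dot\Psi=-(N+k+1)\,{\rm tr}\,G,\qquad{\rm div}\,\dot B=-(m+1)\,{\rm tr}\,GB. \tag{11}$$

For the first, the flat divergence is $-(2N+m){\rm tr}\,G$. The antisymmetric matrix $Q=\Psi^TJ\Psi-j$ obeys $\dot Q=-\{G_+,Q\}$, so the $\delta$-function adds $(2m-1){\rm tr}\,G$.

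For the second, the term $\{G_-,B\}$ generates a symplectic transformation and has no divergence. The rest is covariant and can be evaluated at $B=1$. On symmetric increments $\xi$ anticommuting with $j$, it linearizes to $-\{G_+,\xi\}$. This map has trace $-(m+1){\rm tr}\,G$.

The noise has a generator $\mathcal L$ that is symmetric with respect to $d\Psi$. Itô's formula gives $\mathcal LE=2(N+1)E$, and the variance of $dE$ per unit length is ${\rm tr}(GA)^2+{\rm tr}(Aj)^2={\rm tr}(GA)^2-2\,{\rm tr}A$. Comparison with Eqs. (10) and (11) yields

$$\mathcal LW=\left[-2y(N+1)E-y^2\dot E\right]W=y\,{\rm div}\left[(\dot\Psi,\dot B)W\right]. \tag{12}$$

Integration over $B$, in which $W$ decays exponentially, turns this into the stationary Fokker–Planck equation for Eq. (8). For a non-exploding diffusion, a normalized nonnegative solution of that equation is an invariant law [13]. The finiteness of $Z$ is shown below.

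Let $\Lambda_0$ be the span of the Plücker vectors $\Lambda^mV$ of isotropic planes. The norm of $\Lambda^mT$ is attained on $\Lambda_0$, because the leading singular vectors of a symplectic matrix can be chosen to span an isotropic plane. By the Oseledets theorem, vectors of slower growth form a proper subspace of $\Lambda_0$. A plane drawn from the density (9) avoids it almost surely. The ergodic theorem then gives $\Gamma_k=\frac y2\langle{\rm tr}\,G\rangle$.

The map $(\Psi,B)\to(\Psi B^{1/2},B^{-1})$ preserves the measure (9) and exchanges ${\rm tr}\,G$ with ${\rm tr}\,GB$. Thus $\langle{\rm tr}\,G\rangle=\langle E\rangle$ and $\Gamma_k=-\frac y2\partial_y\ln Z$.

To evaluate $Z$, bring $B$ to the form ${\rm diag}(e^{r_a},e^{-r_a})$, $r_a>0$, by a rotation commuting with $j$. The radial measure is $\prod_{a<b}|\cosh r_a-\cosh r_b|\prod_a\sinh r_a\,dr_a$. In the variables $\mu_a=2y\cosh(r_a/2)$ and $\Xi=\Psi(yA)^{1/2}$, the measure $W\,d\Psi\,dB$ is a constant times

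$$y^{-m(N+k+1)}\,|\mathcal V(\mu^2)|\;e^{-{\rm tr}\,\Xi^T\Xi/2}\,\delta\big(\Xi^TJ\Xi-j\,{\rm diag}(\mu,\mu)\big)\,d\Xi\,d\mu,\qquad\mu_a>2y, \tag{13}$$

where $\mathcal V$ is the Vandermonde determinant.

The integral over $\Xi$ gives the density of the antisymmetric matrix $\Xi^TJ\Xi$ for Gaussian $\Xi$. At a matrix with eigenvalues $\pm ib_a$, its Fourier transform is $\prod_a(1+b_a^2)^{-N}$. By Harish-Chandra's formula [14], the $O(2m)$ average of the Fourier kernel is proportional to $\det[\cos b_a\mu_l]/\mathcal V(b^2)\mathcal V(\mu^2)$. Inverting the transform with the Jacobian $\mathcal V(b^2)^2$, one finds $Z\propto y^{-m(N+k+1)}R_k(2y)$, where

$$R_k(t)=\int_{t<\mu_1<\dots<\mu_m}\det\left[w_{k+l}(\mu_a)\right]_{a,l=1}^m d\mu,\qquad w_n(\mu)=\frac2\pi\int_0^\infty\frac{\cos b\mu\;db}{(1+b^2)^n}. \tag{14}$$

A Gaussian cutoff justifies the inversion, since the $b$-integrals converge absolutely after the angular average.

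Each $w_n$ is $e^{-\mu}$ times a polynomial of degree $n-1$. Hence $Z$ is finite, and the exponents are rational functions of $y\ge0$:

$$\Gamma_k(y)=\frac{(N-k)(N+k+1)}2-y\,\frac{R_k'(2y)}{R_k(2y)},\qquad\gamma_n=\Gamma_{n-1}-\Gamma_n. \tag{15}$$

This reproduces the known values $\gamma_n(0)=n$ [11] and the sum rule $\Gamma_0=N(N+1)/2+Ny$ [7]. For example, $N=2$ gives $\gamma_{2,1}=y+\frac32\pm\frac1{2(1+y)}$.

For $k<h<k+1$, Eq. (6) now gives the density of complex eigenvalues,

$$P(y)=\frac{\Gamma_k'(0^+)}\pi\,\delta(y)+\frac1{2\pi}\sum_{n}\gamma_n'(y)^2\,\delta\big(\gamma_n(y)-h\big)+\frac1{2\pi}\sum_{n:\,\gamma_n(y)>h}\gamma_n''(y). \tag{16}$$

The last two terms refer to $y\ne0$, with $\gamma_n$ even in $y$. They describe lines parallel to the real axis and a smooth background. For $h>N$ the first term is absent.

The slope $\sigma_m=\Gamma_k'(0^+)=-R_k'(0)/R_k(0)$ follows from a recursion in $m$ at fixed $k$. Put $w=w_{k+1}$ and $\mathcal D=-\partial_\mu\mu$. Since $\mathcal Dw_n=2n(w_{n+1}-w_n)$, the value $R_k(0)$ is proportional to

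$$Y_m[w]=\left|\int_{0<\mu_1<\dots<\mu_m}\det\left[\mathcal D^{l-1}w(\mu_a)\right]d\mu\right|.$$

The function $\tilde w=(1+\mathcal D)w=-\mu w'$ and all $\mathcal D^l\tilde w$ vanish at zero. Therefore $\sigma_m=w(0)Y_{m-1}[\tilde w]/Y_m[w]$, where $w(0)=(2k-1)!!/(2k)!!$.

By de Bruijn's formula [15], an ordered integral of $\det[g_l(\mu_a)]$ is the Pfaffian of the matrix $\iint{\rm sgn}(\mu'-\mu)g_l(\mu)g_{l'}(\mu')$. For odd $m$ the matrix is bordered by $\int g_l$. For $g_l=\mathcal D^lw$ the border is $\delta_{l0}$, and the entries with $l'\ge1$ are $2\int\mu\,\mathcal D^lw\,\mathcal D^{l'-1}w\,d\mu$.

The operator $\mathcal D$ is antisymmetric in $L^2(\mu\,d\mu)$. The Pfaffian thus reduces to the Gram determinant of the even or of the odd powers, according to the parity of $m$. It follows that $Y_mY_{m+1}=\prod_{l=0}^{m-1}2q_l$, where $q_l$ are the squared norms obtained by orthogonalizing $w,\mathcal Dw,\dots$ The same holds for $\tilde w$, with norms $\tilde q_l$.

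The Mellin transform of $w$ is

$$\int_0^\infty\mu^{2is}w\,d\mu=\frac{4^{is}\,\Gamma(\frac12+is)\,\Gamma(k+1+is)}{\sqrt\pi\,k!},$$

so these norms are those of continuous Hahn polynomials. For the weight $|\Gamma(\alpha+is)\Gamma(\beta+is)|^2ds/2\pi$, the monic polynomials have squared norms [16]

$$H_l(\alpha,\beta)=\frac{l!\,\Gamma(l+2\alpha)\Gamma(l+2\beta)\Gamma(l+\alpha+\beta)^2\,\Gamma(l+2\alpha+2\beta-1)}{\Gamma(2l+2\alpha+2\beta-1)\,\Gamma(2l+2\alpha+2\beta)}.$$

With $c=2/(\pi k!^2)$, one has $q_l=4^lcH_l(\frac12,k+1)$ and $\tilde q_l=4^{l+1}cH_l(\frac32,k+1)$. Hence

$$\frac{w(0)^2}{2q_0}=\frac{2k+2}{(2k+1)^2},\qquad\frac{\tilde q_l}{q_{l+1}}=\frac{(l+2)(l+2k+3)}{(l+1)(l+2k+2)}.$$

The product over $0\le l\le m-2$ telescopes, leaving

$$\sigma_m\sigma_{m+1}=\frac{m(m+2k+1)}{(2k+1)^2},\qquad\sigma_1=\frac{(2k-1)!!}{(2k)!!}. \tag{17}$$

The solution is $\sigma_{N-k}=Nf_k$, so the first term of Eq. (16) is $\nu f_k\delta(y)$.

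This term could still contain complex eigenvalues that merely approach the axis as $L\to\infty$. To exclude them, one must show that the limits $L\to\infty$ and $y\to0$ of $\Phi_L'(y)$ commute. For $h>N$ this follows from convexity, so let $k<N$.

The derivative $\partial_zX$ is the integral over $x$ of the response to an infinitesimal rotation $e^{\varphi J}$ inserted at $x$. A finite rotation can be carried around the ring at the cost of rotating $U$, so all $x$ contribute equally on average. For almost every $y>0$ this gives

$$\Phi_L'(y)=-\langle{\rm Im}\,\partial_\theta\ln X\rangle=-\langle{\rm wind}_\theta\,X(\theta,iy)\rangle. \tag{18}$$

The averages converge absolutely, because the argument of a trigonometric polynomial of degree $N$ has uniformly bounded variation.

For a function $F(z)$ that is real on the real axis, define $[F]_y={\rm Re}F(iy)+i\,{\rm Im}F(iy)/y$, with limit $[F]_0=F(0)+iF'(0)$. Neither this rescaling nor a $\theta$-independent factor changes a winding number. The winding number is bounded by $N$ and is locally constant on polynomials without real zeros. It therefore suffices to show that $[X]_y$, with $X$ suitably normalized, has the same limiting law in both orders of limits, and that the limit has no real zeros.

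First consider the stationary plane. By Eq. (13) it is spanned by $\Xi_2+i\Xi_1e^{-r/2}$, and $e^{-r_a/2}/y\to1/\mu_a$ as $y\to0$. Normalize its Plücker vector $v$ to have component 1 along $\mathbf e=e_1\wedge\dots\wedge e_m$. Then $[v]_y$ converges in law to $[v]_0$ for the family

$$V(z)=\Xi_2+z\,\Xi_1\mu^{-1}, \tag{19}$$

where $(\Xi,\mu)$ has the normalized law (13) on $\mu_a>0$. Call this law $\pi_0$. It is stationary for the joint evolution of $v(0)$ and $v'(0)$, because $T$ is analytic in $z$ at any fixed length.

Next, fix $y\ge0$ so small that $\gamma_k<h<\gamma_{k+1}$, with $\gamma_0\equiv-\gamma_1$, and put $M=\Lambda^mT$. The $K$-orbit of $\mathbf e$ spans $\Lambda_0$, and the law of $T$ is invariant under conjugation by $K$. Equation (7), used on both sides of $T$, therefore gives $|\mathbf e^TM\mathbf a|=e^{\Gamma_kL+o(L)}$ in probability for every real isotropic Plücker vector $\mathbf a$. For $\mathbf a$ drawn from $\pi_y$, the same estimate follows from Eq. (7) and the growth of $|M\mathbf a|$ established above.

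The terms $l\ne m$ of Eq. (4) are exponentially small compared with $e^{(\Gamma_k+kh)L}$. The $2\times2$ minors of $M$ are exponentially small compared with $e^{2\Gamma_kL}$. Their $z$-derivatives obey the same estimates. Indeed, for any representation $\rho$,

$$\|\partial_z\rho(T)\|\le C\int_0^L\|\rho(T_{L,x})\|\,\|\rho(T_{x,0})\|\,dx,$$

and the right side has the same exponential growth rate as $\|\rho(T)\|$. Up to exponentially small errors in values and first derivatives, one thus has

$$\frac{(-1)^me^{-khL}X}{\mathbf e^TM\mathbf e}=\tilde v^{T}\Lambda^m(e^{\theta J})\,v\equiv d,\qquad v=\frac{M\mathbf e}{\mathbf e^TM\mathbf e},\quad\tilde v=\frac{M^T\mathbf e}{\mathbf e^TM\mathbf e}. \tag{20}$$

To the same accuracy $v=M\mathbf a/\mathbf e^TM\mathbf a$, since the difference is built from $2\times2$ minors. Taking $\mathbf a$ stationary shows that $[v]_y$ converges to its law under $\pi_y$, including at $y=0$. Taking for $\mathbf a$ the output of the first half of the wire shows that $v$ asymptotically depends only on the second half. Likewise $\tilde v$ depends only on the first half, and $T(z)^T$ has the law of $T(-z)$. Both orders of limits therefore lead to $[d]_0$, with $v(z)$ and $\tilde v(-z)$ drawn independently from $\pi_0$.

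Finally, $[d]_0$ almost surely has no real zero. The vectors $v(0)$ and $v'(0)$ are linearly independent, because $\Xi_2^TJ\Xi_1\ne0$. The two hyperplane sections of the isotropic Grassmannian that they define meet in codimension two, since the hyperplane class generates its Picard group. The real plane $\tilde v(0)$ is uniformly distributed, so its orbit under $e^{\theta J}$ almost surely misses this intersection.

Hence $v'(0)$ contributes a nonzero amount to $\partial_zd$ at each of the finitely many real zeros of $d$. The rescaling $\Xi\to\lambda\Xi$, $\mu\to\lambda^2\mu$ multiplies this contribution by $\lambda^{-2}$ and leaves the zeros in place. The scale $\lambda$ is continuously distributed, so cancellation against the contribution of $\tilde v'(0)$ has probability zero. The proof of Eq. (3) is complete.

For thick wires it is useful to reduce Eq. (14) to determinants of size $k$. Let $\phi_n(\mu)=e^{-\mu}L_n(2\mu)$ be the Laguerre functions. Within the span of $\phi_0,\dots,\phi_{N-1}$, the functions $w_{k+1},\dots,w_N$ span the subspace whose derivatives of orders $1,3,\dots,2k-1$ vanish at zero. Translation by $t$ has determinant $e^{-Nt}$ and moves these conditions to $-t$.

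The functions $g_n=(-1)^n\phi_n$ satisfy $\int_0^\infty g_n=1$, $\int_0^\infty g_ng_l=\delta_{nl}/2$ and $\int_\mu^\infty g_n=g_n+2\sum_{l<n}g_l$. Their de Bruijn matrix is thus ${\rm sgn}(n'-n)$, and all their ordered determinant integrals equal 1. Jacobi's theorem on complementary minors now gives

$$R_k(t)\propto e^{-Nt}\sum_{0\le n_1<\dots<n_k<N}\det\left[\phi_{n_a}^{(2l-1)}(-t)\right]_{a,l=1}^k. \tag{21}$$

Let $N\to\infty$ at fixed $\kappa=4\sqrt{Ny}$. Then $\phi_n(-2y)$ approaches the Bessel function $I_0(\kappa\sqrt{n/N})$, locally uniformly in complex $\kappa^2$, and the sums become integrals. Using $\partial_\zeta^{2l-1}I_0(2\sqrt{u\zeta})=\partial_u[(u/\zeta)^lI_{2l}(2\sqrt{u\zeta})]$, one obtains

$$\sum_{n=1}^k\gamma_n=\frac{k(k+1)}4+\frac\kappa4\,\partial_\kappa\ln\int_{0<s_1<\dots<s_k<\kappa}\det\left[I_{2l}'(s_a)\right]ds. \tag{22}$$

In particular, the outermost pair of lines lies at

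$$h=\frac{\kappa I_1(\kappa)}{4I_2(\kappa)}. \tag{23}$$

Just above the threshold these lines leave the axis continuously, $|y|\simeq3(h-1)/2N$. Each initially carries one third of the levels, and the remaining third stays real. For $h\gg1$, Eq. (23) gives $|y|\simeq2D_0h^2$, which is the edge of the 0D distribution of Ref. [2].

Close to the real axis the wire differs from the 0D sample. The smooth part of the 0D density vanishes as $y\to0$, whereas for a thick wire with $1<h<2$ it tends to $2N^2/9\pi$. The sequence of lines also differs from the abrupt onset of a broad distribution proposed for the unitary class in Ref. [8].

The thick isotropic wire has the same transport statistics as the one-dimensional $\sigma$-model [17]. The values $1/(2k+1)$ may therefore be expected for any thick diffusive wire in the orthogonal class, but they are proved here only for the model (2). The fraction exactly at the integer values of $h$, and the crossover from Eq. (1) to Eq. (3) at finite length, remain open.

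To conclude, the eigenvalue density of a directed, time-reversal invariant wire has been found exactly for any number of channels. The fraction of real eigenvalues, which in the 0D theory decreases to zero with the volume, has a nonzero limit at infinite length on every plateau below $Nh_c$. It drops each time $h$ crosses a Lyapunov exponent, and in thick wires it equals $1/(2k+1)$ after $k$ crossings.
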